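\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pt}{\partial_t}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title{\sc Slow degeneration and non-unique limits of the\\ Teichm\"uller harmonic map flow}
\author{Claude}
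\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rupflin, Topping and Zhu showed that a Teichm\"uller harmonic map flow whose domain degenerates at infinite time converges to branched minimal immersions along a sequence of times. We prove that if the degeneration is slow, then the times can be chosen so that no necks form, for every closed target and with bubbling allowed. We then show that the limit can depend on the sequence even when the target is real analytic, in contrast to the non-singular case. For one analytic metric on $(S^2)^5\times\mathbb T^7$, and in every genus at least two, there is a smooth solution that accumulates at a circle of pairwise disjoint minimal surfaces.
\end{abstract}

\section{Introduction}

Fix a closed oriented surface $M$ of genus $\gamma\geq2$, a closed Riemannian manifold $(N,G)$ and a number $\eta>0$. The Teichm\"uller harmonic map flow of Rupflin and Topping \cite{RT} moves a map $u:M\to N$ and a hyperbolic metric $g$ on $M$ by
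\begin{equation}\label{flow}
\pt u=\tau_g(u),\qquad \pt g=\frac{\eta^2}{4}\Rea P_g(\Phi(u,g)),
\end{equation}
where $\tau_g$ is the tension field, $\Phi$ is the Hopf differential and $P_g$ is the $L^2$ projection onto the holomorphic quadratic differentials. Along smooth solutions the energy $E=\frac12\int_M|du|^2dv_g$ satisfies
\begin{equation}\label{energy}
\frac{dE}{dt}=-\de^2,\qquad \de^2:=\norm{\pt u}_{L^2}^2+\eta^{-2}\norm{\pt g}_{L^2}^2 .
\end{equation}

Let $\ell(t)$ be the length of the shortest closed geodesic of $g(t)$. By \cite{Ru1}, smooth initial data determine a unique weak solution with non-increasing energy. It exists as long as $\ell$ stays away from zero, and it is smooth except at finitely many times at which energy concentrates. See \cite{RT4} for its continuation past a finite-time degeneration.

Our subject is global solutions with $\ell(t)\to0$ as $t\to\infty$. For these, Rupflin, Topping and Zhu \cite[Theorem 1.1]{RTZ} found times $t_n\to\infty$ at which the following holds after pulling back by diffeomorphisms. The surfaces $(M,g(t_n))$ converge to a punctured hyperbolic surface $\Sigma$. The maps $u(t_n)$ converge to a map $u_\infty:\Sigma\to N$, weakly in $H^1_{loc}$, and weakly in $H^2_{loc}$ away from finitely many concentration points. Once the punctures are filled in, $u_\infty$ is a branched minimal immersion or a constant on each component. We then say that \emph{the flow converges to $u_\infty$ along $t_n$}.

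Huxol, Rupflin and Topping \cite{HRT} refined this for any sequence with $\de(t_n)\to0$. After passing to a subsequence, $u_\infty$ and finitely many bubbles account for all of the energy. On each degenerating collar, the two ends and the bubbles lie at positions $s_n^0<\dots<s_n^{\bar l}$ whose distances diverge, and the connecting cylinders
\[
\mathcal C_n^l(d)=(s_n^{l-1}+d,\,s_n^l-d)\times S^1
\]
are mapped close to curves when $d$ is large. These curves, the necks, can be non-trivial \cite[Theorem 1.15]{HRT}. Rupflin \cite{Ru2} proved that they are geodesics if $\norm{\tau_g(u)}_{L^2}=o(\ell^{1/2})$; see also \cite{LLZ} for tori and cylinders. Our first result removes the necks altogether when the degeneration is slow.

\begin{thm}\label{thm:necks}
Let $(u,g)$ be a global weak solution of \eqref{flow} as above, with $\ell(t)\to0$ and
\begin{equation}\label{slow}
\int^\infty\frac{\ell(t)}{|\log\ell(t)|}\,dt=\infty .
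\end{equation}
Then the flow converges to a limit $u_\infty$ along a sequence $t_n\to\infty$ such that $\de(t_n)\to0$ and, for every connecting cylinder,
\[
\lim_{d\to\infty}\limsup_{n\to\infty}\ \osc\big(u(t_n);\mathcal C_n^l(d)\big)=0 .
\]
In particular, $u(t_n)(M)$ converges in Hausdorff distance to the union of the images of the bubbles and of the extension of $u_\infty$, and this union is connected.
\end{thm}

Condition \eqref{slow} holds, for example, if $\ell(t)\geq c/t$.

Like its predecessors, this theorem concerns a sequence of times, and one would most like to know that the limit does not depend on the sequence. For merely smooth targets one cannot expect this, in view of the winding examples of Topping \cite{To} for the harmonic map flow and of Kohout, Rupflin and Topping \cite{KRT} for tori. The natural hypothesis is that $(N,G)$ is real analytic. Under this hypothesis, \cite[Theorem 1.5]{KRT} uses the method of Simon \cite{Si} to prove convergence as $t\to\infty$, provided that neither bubbling nor degeneration occurs. Our main result is that the corresponding strengthening of the theorem of \cite{RTZ} is false.

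\begin{thm}\label{thm:main}
There are a real analytic metric $G$ on $N=(S^2)^5\times\mathbb T^7$, as close as we wish to the product metric, and pairwise disjoint sets $\mathcal S_x\subset N$, $x\in\R/2\pi\Z$, each a chain of five totally geodesic two-spheres, with the following property. For every $\gamma\geq2$ and $\eta>0$ there is a smooth global solution of \eqref{flow} such that:
\begin{enumerate}
\item As $t\to\infty$ we have $\de(t)\to0$, and for large $t$
\[
\frac1{C\log t}\leq\ell(t)\leq\frac C{\log t},\qquad 0<E(t)-40\pi\leq\frac{C}{t\log^2t}.
\]
\item There is a smooth function $\bar x(t)$, with $\bar x(t)/\log\log t$ tending to a positive number, such that the Hausdorff distance between $u(t)(M)$ and $\mathcal S_{\bar x(t)}$ tends to zero.
\item For every $x\in\R/2\pi\Z$, the flow converges along some sequence $t_n\to\infty$, without concentration points, to a limit $u_\infty$ that is non-constant on each component and takes values in $\mathcal S_x$.
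\end{enumerate}
\end{thm}

Since the limits have disjoint images, no choice of diffeomorphisms restores uniqueness. We leave open whether \eqref{slow} is the optimal condition in Theorem \ref{thm:necks}, and whether for analytic targets the surface $\Sigma$ can also depend on the sequence. In our example it does not.

The winding in \cite{To,KRT} is built into the target by functions that vanish to infinite order. Here it is produced by the hyperbolic geometry of the collar. Our solution carries three bubbles on each collar, and moving such a bubble through a hyperbolic distance of order one costs an $L^2$ distance of order one. We design the target so that the relative positions of the bubbles are tied to an angle $x$, and so that the energy decreases as the collar lengthens. The two resulting motions, stretching and turning, are not orthogonal in $L^2$, and we can give their inner product a fixed sign. A gradient flow must then keep turning. This resembles swimming at low Reynolds number \cite{SW}. In finite dimensions, spiralling gradient trajectories for a singular metric were constructed by Grandjean \cite{Gr}.

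Sections \ref{sec:domain} and \ref{sec:target} describe the domain and the target of the example. Both theorems are proved in Section \ref{sec:proofs}. The proof of Theorem \ref{thm:necks} does not use Sections \ref{sec:domain} and \ref{sec:target}; the known estimates that it needs are listed in the appendix.

\section{A degenerating family of hyperelliptic surfaces}\label{sec:domain}

Set $m=\gamma+1\geq3$. For $R>0$, let $M_R$ be the closed Riemann surface of genus $\gamma$ defined by
\[
W^2=(\zeta^m-e^{-mR})(\zeta^m-e^{mR}).
\]
Let $\Gamma$ be the group generated by the involution $\iota(\zeta,W)=(\zeta,-W)$, the rotation $(\zeta,W)\mapsto(e^{2\pi\ii/m}\zeta,W)$ and complex conjugation. We write $\zeta=e^\xi$ and $\xi=s+\ii\theta$, so the Weierstrass points lie over the circles $s=\pm R$. The hyperbolic metric of $M_R$ has the form $g=\rho^2|d\xi|^2$, where $\rho$ is even in $s$ and in $\theta$. From now on $R$ is large, $C$ is independent of $R$, and $o(\cdot)$ refers to the limit $R\to\infty$.

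\subsection{The hyperbolic metric}

We compare $g$ with two models. The first is the complete hyperbolic metric $\hat\rho^2|d\xi|^2$ of the cylinder $|s|<R$, where
\[
\hat\rho(s)=\frac{\pi}{2R\cos(\pi s/2R)} .
\]
The second is the complete hyperbolic metric $\rho_*^2|d\xi|^2$ of the affine curve $\Sigma_*=\{W^2=\zeta^m-1\}$. It satisfies $s\rho_*\to1$ as $s\to\infty$, $\rho_*\asymp e^s$ as $s\to-\infty$, and $\rho_*^2\asymp|\xi-\xi_0|^{-1}$ near each branch value $\xi_0$. We shall also use the odd increasing function
\[
\mathcal A_R(d)=\int_{M_R}\tanh(d-s)\,dv_g .
\]

\begin{lemma}\label{lem:metric}
The following hold as $R\to\infty$.
\begin{enumerate}
\item[(i)] $\rho_*(\xi+R)\leq\rho(\xi)\leq C\rho_*(\xi+R)$ for $s\leq0$.
\item[(ii)] $\rho/\hat\rho\to1$ uniformly on $|s|\leq R-\sqrt R$.
\item[(iii)] The shortest closed geodesic has length $\asymp1/R$, and $M_R$ converges to two copies of $\Sigma_*$.
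\item[(iv)] The functions $d\mapsto\mathcal A_R(\pm R+d)$ converge locally uniformly to strictly increasing functions. Locally uniformly in $\si\in(-1,1)$,
\[
\mathcal A_R'(\si R)=(8\pi+o(1))\,\hat\rho(\si R)^2,\qquad R\,\mathcal A_R(\si R)\to4\pi^2\tan\frac{\pi\si}2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Schwarz lemma gives $\rho\leq\hat\rho$, and hence the upper bound in (i) for $s\geq1-R$. For $s\leq1-R$, apply it to the embedding of $\{s<2\}\subset\Sigma_*$ into $M_R$.

For the lower bound we use the argument of Ahlfors \cite{Ah}. Define $\underline\rho$ to be $\rho_*(R+\xi)$ for $s\leq-R/2$, $\rho_*(R-\xi)$ for $s\geq R/2$, and the larger of these two in between. Since $s\rho_*\to1$, this defines a continuous metric on $M_R$ that is touched from below at each point by a hyperbolic metric. At a maximum of $\underline\rho/\rho$, the curvature equation gives $\underline\rho\leq\rho$. This proves (i).

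The function $\log(\hat\rho/\rho)\geq0$ has flat Laplacian $\hat\rho^2-\rho^2\geq0$. By (i) it tends to zero on $|s|=R-\sqrt R$, so (ii) follows from the maximum principle.

The circle $s=0$ lifts to closed geodesics of length at most $C/R$. By (i), a loop of length at most $c/R$, with $c$ small, projects into a disc containing at most one branch value, and is therefore contractible. Next, $\Sigma_*$ and $\{s\leq0\}\subset M_R$ both have area $2\pi(m-2)$. The lower bound in (i) thus forces $1_{\{s\leq R\}}\rho^2(\xi-R)\to\rho_*^2(\xi)$ in $L^1$. By (i) and elliptic regularity, the metrics converge smoothly on compact subsets of $\Sigma_*$. This proves (iii) and the first claim of (iv).

Finally, $\mathcal A_R'(d)=2\int\sech^2(s-d)\rho^2\,ds\,d\theta$ and $\mathcal A_R(0)=0$, so the rest of (iv) follows from (ii).
\end{proof}

\subsection{The invariant holomorphic quadratic differential}

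The $\iota$-invariant holomorphic quadratic differentials on $M_R$ are spanned by $\zeta^jd\zeta^2/W^2$, $0\leq j\leq2m-4$. Only $j=m-2$ is invariant under the rotation. Hence the holomorphic quadratic differentials with $\Gamma$-invariant real part are the real multiples of $\psi\,d\xi^2$, where
\[
\psi=\big(1-e^{-m(R+\xi)}\big)^{-1}\big(1-e^{-m(R-\xi)}\big)^{-1}.
\]
By Lemma \ref{lem:metric}(i), the even function $\beta=\rho^{-2}\bar\psi$ satisfies
\begin{equation}\label{beta}
|\beta|\leq C(1+R-|s|)^2\ \text{ for }|s|\leq R,\qquad|\beta|\leq Ce^{R-|s|}\ \text{ for }|s|\geq R .
\end{equation}
Let $\tilde Y$ be the convolution of $\beta$ on $\R\times S^1$ with $\frac1{2\pi}\coth(\xi/2)$. This is a bounded, continuous, odd solution of $\partial_{\bar\xi}\tilde Y=\beta$, and it is real for real $\xi$. We shall see that $\tilde Y(R)>0$, and we set
\[
Y=\frac{\tilde Y}{\tilde Y(R)},\qquad k=\frac{2\Rea(\psi\,d\xi^2)}{\tilde Y(R)},\qquad\mathcal Y=\Rea Y\,\partial_s+\Ima Y\,\partial_\theta .
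\]
The trace-free part of the Lie derivative $\mathcal L_{\mathcal Y}g$ is $2\rho^2\Rea(\partial_{\bar\xi}Y\,d\bar\xi^2)=k$.

Now regard $M=M_{R_0}$ as a smooth surface with an action of $\Gamma$. Let $g(t)$ be a smooth curve of $\Gamma$-invariant hyperbolic metrics starting from that of $M_{R_0}$. The quotient $(M,g(t))/\iota$ is a Riemann sphere with a dihedral action, and its branch values form two orbits on the reflection circles. So $(M,g(t))$ is equivariantly identified with some $M_{R(t)}$, and $\zeta$ becomes a time-dependent function on $M$. Its zeros and poles are the fixed points of the rotation and do not move. Both $R$ and $\zeta$ are smooth in $t$. Indeed, the one-forms $\zeta^jd\zeta/W$, $0\leq j\leq m-2$, span distinct eigenspaces of the rotation, and these vary smoothly by Hodge theory.

\begin{lemma}\label{lem:Y}
Let $\Upsilon(\si)=\si+\frac1\pi\sin\pi\si$.
\begin{enumerate}
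\item[(i)] $Y(\si R+\ii\theta)\to\Upsilon(\si)$ uniformly for $|\si|\leq1$. Moreover
\[
|Y\mp1|\leq CR^{-3}(1+|s\mp R|)^3,\qquad|Y|+|k|_g\leq C,\qquad\norm k_{L^2}\asymp R^{-3/2}.
\]
\item[(ii)] If $\pt g$ is the real part of a holomorphic quadratic differential, then $\pt g=\dot Rk$ and $\pt\xi=\dot RY$.
\item[(iii)] For all smooth $\iota$-invariant functions $\varphi$ and maps $u:M\to N$,
\[
\norm{d\varphi(\mathcal Y)}_{L^2}\leq C\norm\varphi_{H^2},\qquad\langle\tau_g(u),du(\mathcal Y)\rangle_{L^2}=-\tfrac14\langle\Rea\Phi(u,g),k\rangle_{L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel is the sum of $\frac1{2\pi}\operatorname{sign}s$ and an integrable, exponentially decaying function $\mathcal K$. Writing $\langle\beta\rangle$ for the mean over circles, we get
\[
\tilde Y=2\int_0^s\langle\beta\rangle\,ds'+\mathcal K*\beta .
\]
By \eqref{beta} we have $|\tilde Y|\leq CR^3$, $|\mathcal K*\beta|\leq CR^2$ and $|\tilde Y-\tilde Y(\pm R)|\leq C(1+|s\mp R|)^3$. By Lemma \ref{lem:metric}(ii), $R^{-2}\beta(\si R+\ii\theta)\to4\pi^{-2}\cos^2(\pi\si/2)$ boundedly for $|\si|<1$. Therefore $R^{-3}\tilde Y(\si R+\ii\theta)\to4\pi^{-2}\Upsilon(\si)$ uniformly for $|\si|\leq1$. Part (i) follows, because $|k|_g\asymp R^{-3}|\beta|$ and $\int|\beta||\psi|\,ds\,d\theta\asymp R^3$.

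In (ii), symmetry gives $\pt g=ak$ for some $a\in\R$. Differentiating $g=\rho^2|d\xi|^2$ and taking trace-free parts shows that $\pt\xi-aY$ is holomorphic away from finitely many points. It is bounded, and hence constant. At the Weierstrass points $\xi=\pm R$ it equals $\pm(\dot R-a)$. So $a=\dot R$ and the constant is zero.

The field $\mathcal Y$ is bounded away from the Weierstrass points. Near such a point we use the coordinate $\varsigma=\sqrt{\xi-\xi_0}$, in which $g$ is uniformly regular, $\iota$ is $\varsigma\mapsto-\varsigma$, and $|\mathcal Y|\leq C/|\varsigma|$. The first derivatives of $\varphi$ are odd, so Wirtinger's inequality on circles bounds $\int|d\varphi|^2/|\varsigma|^2$ by $C\norm\varphi_{H^2}^2$.

The last identity expresses the invariance of $E$ under diffeomorphisms. To justify it, cut $\mathcal Y$ off on discs of radius $r$ around the Weierstrass points and around the zeros and poles of $\zeta$. The errors vanish as $r\to0$, since $\Phi=O(|\varsigma|^2)$ at the former points and $\mathcal Y$ is bounded at the latter.
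\end{proof}

\section{An analytic target}\label{sec:target}

Throughout, $i$ ranges over $\{1,2,3\}$ and $j$ over $\{0,\dots,4\}$, and $K$ is a large integer that will be fixed below. We begin with the cycle of positions that the bubbles will follow.

\begin{lemma}\label{lem:loop}
There are $2\pi$-periodic real analytic functions $0<\si_1<\si_2<\si_3<1$ such that, with
\[
\alpha_i=\tfrac\pi2\si_i,\qquad\mm=20K+2+2\si_1,\qquad a_i=\log(4\pi^2\mm\tan\alpha_i),\qquad c_i=a_i'\sin^2\alpha_i,
\]
the sum $c_1+c_2+c_3$ is a positive constant $c_*$.
\end{lemma}

\begin{proof}
Put $\Theta_1=\log\mm$, $\Theta_2=\sum\sin^2\alpha_i$ and $\Theta_3=-\sum\log\cos\alpha_i$. Then $\sum c_i=\Theta_3'+\Theta_2\Theta_1'$. The $\Theta_i$ are local analytic coordinates on $\{0<\si_1<\si_2<\si_3<1\}$, because $\Theta_1$ depends only on $\si_1$ and
\[
\det\frac{\partial(\Theta_2,\Theta_3)}{\partial(\alpha_2,\alpha_3)}=2\tan\alpha_2\tan\alpha_3\,(\cos^2\alpha_2-\cos^2\alpha_3)\neq0 .
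\]
Around any point $\Theta^*$, and for small $r>0$, take the loop
\[
\Theta(x)=\Theta^*+\big(r\sin x,\ r\cos x,\ -\Theta_2^*r\sin x-\tfrac14r^2\sin2x\big).
\]
It gives $\sum c_i=r^2/2$.
\end{proof}

We also set $\si_0\equiv-1$ and $\si_4\equiv1$.

\subsection{The metric and the reduced energy}

Write the points of $\tilde N=(S^2)^5\times\R\times(\R^2)^3$ as $(q,v)$, where $q=(y_0,\dots,y_4,x)$ and $v=(v_1,v_2,v_3)$, and let $G_0$ be the product metric. Let $y_j^3$ be the third coordinate of $y_j\in S^2\subset\R^3$. Let $\Omega$ be the $\R^2$-valued one-form made of the first two components of $y_0\times dy_0$. For small $\kappa>0$, define
\begin{gather*}
h_j=\tfrac12(1+y_j^3),\qquad p=(1-h_0)h_4,\\
\phi_i=\kappa\,p^{2K-1}h_4\big(y_i^3+\si_i(x)\big),\qquad\chi=\kappa\,p^{5K}h_1,
\end{gather*}
and
\begin{equation}\label{G}
G=G_0-2\sum_i\phi_i\,dv_i\cdot\Omega+\Big(\chi+\frac12\sum_i\phi_i^2\Big)|dy_0|^2 .
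\end{equation}
This is a real analytic metric. It descends to $N=\tilde N/(2\pi\Z)^7$ and tends to $G_0$ as $\kappa\to0$. We set
\[
\mathcal S_x=\bigcup_{j=0}^4\{e_3\}^j\times S^2\times\{-e_3\}^{4-j}\times\{x\}\times\{0\}.
\]
Since $p=0$ on $\mathcal S_x$, these spheres are totally geodesic for $G$.

Let $\iota$ act trivially on $\tilde N$. The quotient $\Gamma/\langle\iota\rangle$ acts on the $\zeta$-plane by matrices $O\in O(2)$. We let $O$ act on the first two components of each $y_j$, fix $x$, and send $v_i$ to $\det(O)Ov_i$. This action preserves $G$. We call a pair $(u,g)$ \emph{symmetric} if $g$ is $\Gamma$-invariant and $u=(q,v):M\to\tilde N$ is equivariant. In that case $v$ has mean zero.

Let $\omega(\xi)=(e^{\ii\theta}\sech s,\tanh s)$. This is a conformal diffeomorphism from the $\zeta$-sphere to $S^2$, and we orient $S^2$ so that it has degree one. For $z=(s_0,\dots,s_4,\bar x)\in\R^6$, set
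\[
\omega_j=\omega(\xi-s_j),\qquad Q_z=(\omega_0,\dots,\omega_4,\bar x).
\]
Let $V_z$ be the function of mean zero on the $\zeta$-sphere that minimises the $G$-energy of $(Q_z,V_z)$. Viewing this map as a map on $M_R$, we define $f$ by
\[
E(Q_z,V_z)=40\pi+f(z).
\]
By conformal invariance, $f$ does not depend on $R$. The map $(Q_z,V_z)$ is equivariant, by uniqueness of $V_z$.

In the next two lemmas $h_j$ is evaluated along $Q_z$, so $h_j=(1+e^{-2(s-s_j)})^{-1}$, and $\si_j$ and $\mm$ are evaluated at $\bar x$. We write
\[
T=s_4-s_0,\qquad\ep=e^{-2KT},\qquad\mu=10KT+2(s_1-s_0).
\]

\begin{lemma}\label{lem:f}
We have $f=16\pi\kappa^2\ep^4|\Lambda|^2+f_0$, where $f_0=16\pi\kappa\,e^{-\mu}J$ and
\begin{align*}
\Lambda_i&=\int_\R h_0^{2K+1}(1-h_4)^{2K}\big(\tanh(s-s_i)+\si_i\big)\,ds,\\
J&=\int_\R h_0^{5K+2}(1-h_4)^{5K}(1-h_1)\,ds .
\end{align*}
\end{lemma}

\begin{proof}
Use $\omega_0$ to identify the $\zeta$-sphere with the round sphere, so that $|d\omega_0|^2=2$. As $M_R$ is a double cover,
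\[
f=\min_v\int_{S^2}\Big(\sum_i\big(|dv_i|^2-2\phi_i\langle dv_i,\Omega\rangle+\phi_i^2\big)+2\chi\Big).
\]
The components of $y\times dy$ are dual to the Killing fields $D_a=e_a\times y$. These commute with $\Delta=\sum_aD_a^2$, and $D_3\phi_i=0$. With a bar denoting the mean over $S^2$, we obtain
\[
\min_{v_i}\int\big(|dv_i|^2-2\phi_i\langle dv_i,\Omega\rangle\big)=-\sum_{a=1}^3\big\langle D_a\phi_i,(-\Delta)^{-1}D_a\phi_i\big\rangle_{L^2}=-\norm{\phi_i-\bar\phi_i}_{L^2}^2 .
\]
Hence $f=4\pi\sum\bar\phi_i^2+8\pi\bar\chi$. The mean of a function of $s$ is its integral against $dh_0=2h_0(1-h_0)\,ds$. It remains to insert the identity
\begin{equation}\label{overlap}
(1-h_0)h_j=e^{-2(s_j-s_0)}h_0(1-h_j)
\end{equation}
for $j=4$ and $j=1$. It gives $\bar\phi_i=2\kappa\ep^2\Lambda_i$ and $\bar\chi=2\kappa e^{-\mu}J$.
\end{proof}

The first term of $f$ will hold the bubbles in position, and the much smaller term $f_0$ will stretch the collar.

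We call $z$ \emph{admissible} for $R$ if $|s_0+R|\leq1$, $|s_4-R|\leq1$ and $|\Lambda|\leq1$. In that case $\ep\asymp e^{-4KR}$. We write $A\lesssim B$ if $A\leq Ce^{n_0R}B$, where $C$ may depend on $\gamma$, $\eta$ and $G$, but $n_0$ is an \emph{absolute} constant. In particular $n_0$ does not depend on $K$ or $\gamma$. Only finitely many such estimates occur below. We therefore fix $K$, once and for all, so large that in each of them $Ce^{n_0R}\leq\ep^{-1/10}$ for large $R$.

Set $\nu=32\pi\kappa^2\ep^4\Lambda$ and
\[
\mathcal X=\partial_{\bar x}+R\sum_j\Big(\si_j'-\si_j\frac{\mm'}\mm\Big)\partial_{s_j}.
\]

\begin{lemma}\label{lem:df}
Let $z$ be admissible.
\begin{enumerate}
\item[(i)] $s_j=\si_jR+O(1)$, $\ \log(1/f_0)=\mm R+O(\log R)$ and $\ep^5\lesssim f_0\lesssim\ep^5$.
\item[(ii)] $\sum_j\partial_{s_j}f=0$, $\ \partial_{\bar x}f_0=0$ and $|\partial_{s_j}\log f_0|\leq C$.
\item[(iii)] If $|\Lambda|\leq1/R$, then $|\nu|+f_0\leq C\sum_j|\partial_{s_j}f|$ and $\mathcal Xf=o(R)(|\nu|+f_0)$.
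\end{enumerate}
\end{lemma}

\begin{proof}
The weight $h_0^{2K+1}(1-h_4)^{2K}$ differs from $1_{[s_0,s_4]}$ by $O(e^{-2|s-s_0|}+e^{-2|s-s_4|})$. Hence
\[
\Lambda_i=s_0+s_4-2s_i+\si_iT+O(1)\qquad\text{for }s_i\in[s_0,s_4].
\]
As $\Lambda_i$ is decreasing in $s_i\in\R$, admissibility gives $s_i=\si_iR+O(1)$. Similarly $J=s_1-s_0+O(1)$ and $|dJ|\leq C$. Parts (i) and (ii) follow, since $f$ is unchanged by a common translation of the $s_j$.

Differentiating under the integral gives
\[
\partial_{s_0}\Lambda_i=1-\si_i+o(1),\qquad\partial_{s_i}\Lambda_i=-2+o(1),\qquad\partial_{s_4}\Lambda_i=1+\si_i+o(1),
\]
and $\partial_{\bar x}\Lambda_i=2R\si_i'+O(1)$. The other derivatives of $\Lambda_i$ vanish. Thus $\mathcal D=\sum_j\si_j\partial_{s_j}$ satisfies $\mathcal D\Lambda_i=o(1)$ and $\mathcal D\mu=\mm$. Consequently $\mathcal X\Lambda_i=o(R)$ and $\mathcal X\mu=0$. Now
\[
df=\sum_i\nu_i\,d\Lambda_i-4K(\nu\cdot\Lambda)\,dT-f_0\,d\mu+f_0\,d\log J .
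\]
Evaluating on $\mathcal X$ gives the second claim of (iii). The first follows from
\[
\mathcal Df=-\mm f_0+o(|\nu|+f_0),\qquad\partial_{s_i}f=-2\nu_i+O(f_0)+o(|\nu|).\qedhere
\]
\end{proof}

\subsection{Maps with small tension}

Let $(u,g)$ be a smooth symmetric solution of \eqref{flow} whose components $y_j$ have degree two. We associate parameters $z(t)$ to it by
\begin{equation}\label{defz}
A_j:=-\int_My_j^3\,dv_g=\mathcal A_R(s_j),\qquad A_x:=\int_Mx\,dv_g=4\pi(\gamma-1)\bar x .
\end{equation}
These equations determine $z$ uniquely, and it is smooth in $t$. Let $Z_j=-\nabla y_j^3$ and $Z_x=\nabla x$, with gradients taken for $G_0$. Then $\partial_{s_j}Q_z=Z_j(Q_z)$ and $\partial_{\bar x}Q_z=Z_x$. The flow preserves $dv_g$, so
\begin{equation}\label{Adot}
\dot A_a=\int_MG_0(\pt u,Z_a(u))\,dv_g,\qquad a\in\{0,\dots,4,x\}.
\end{equation}

Put $w=q-Q_z$ and $F=E-40\pi$, and write $\norm\cdot$ for the norm of $H^2(M,g)$. The area of $M$ is fixed and its injectivity radius is at least $c/R$. So the constants in the Sobolev and Poincar\'e inequalities are bounded by powers of $R$, and are absorbed by the notation $\lesssim$.

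\begin{lemma}\label{lem:static}
Suppose that at some time $R$ is large, $z$ is admissible, $\norm w\leq\ep$ and $\de\leq\ep^2$. Then
\begin{gather}
\norm w\lesssim\de+\ep^4,\qquad\norm v\lesssim\ep^2,\label{st1}\\
f-F\lesssim\ep^6,\qquad F-f\lesssim\de^2+\ep^6,\label{st2}\\
|\dot A_j+\partial_{s_j}f|+|\dot A_x+\partial_{\bar x}f|\leq\ep(\de+f_0).\label{st3}
\end{gather}
\end{lemma}

\begin{proof}
We drop the subscript $z$, and extend $\phi_i$ and $\chi$ to $(\R^3)^5\times\R$ by their formulas. By \eqref{overlap} and $\norm w_{L^\infty}\lesssim\ep$, we have $|p|\leq2e^{-2T}$ on the segments from $Q$ to $q$. On these segments $\phi_i$ and its first two derivatives are therefore $\lesssim\ep^2$, and $\chi$ and its first two derivatives are $\lesssim\ep^5$. Lemma \ref{lem:metric}(i) gives $|dQ|\leq CR$, so $\norm{\Delta q}_{L^2}+\norm{dq}_{L^4}\lesssim1$.

The first variation of $E$ shows that the covector $G(\tau_g(u),\cdot)$ has $v_i$-component and $q$-component
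\begin{equation}\label{EL}
\Delta v_i-\dv\big(\phi_i(q)\,q^*\Omega\big)\qquad\text{and}\qquad\tau_0(q)+\mathcal E .
\end{equation}
Here $\tau_0(q)=(\Delta y_j+|dy_j|^2y_j,\Delta x)$ is the tension field for $G_0$, and
\[
|\mathcal E|\lesssim\ep^2\big(|\Delta v|+|dv||dq|\big)+\ep^4\big(|\Delta q|+|dq|^2\big).
\]
The first expression in \eqref{EL} vanishes for $(Q,V)$. As $v$ and $V$ have mean zero, we get
\begin{equation}\label{vV}
\norm V\lesssim\ep^2,\qquad\norm{v-V}\lesssim\de+\ep^2\norm w .
\end{equation}
Hence $\norm v\lesssim\ep^2$ and $\norm{\tau_0(q)}_{L^2}\lesssim\de+\ep^4$. In particular $\norm{x-\bar x}\lesssim\de+\ep^4$.

The difference $w_j=y_j-\omega_j$ satisfies $w_j\cdot\omega_j=-\frac12|w_j|^2$ and
\begin{equation}\label{lin}
\big\Vert\Delta w_j+|d\omega_j|^2w_j+2\langle d\omega_j,dw_j\rangle\omega_j\big\Vert_{L^2}\lesssim\de+\ep^4+\norm w^2 .
\end{equation}
Let $\mathcal J(\varphi)=\int_M(|d\varphi|^2-|d\omega_j|^2|\varphi|^2)$. Then $\mathcal J(w_j)=\int_M|dy_j|^2-16\pi$, which is non-negative since $y_j$ has degree two. Testing \eqref{lin} with $w_j$ gives
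\[
\mathcal J(w_j)\lesssim(\de+\ep^4)\norm w+\norm w^3=:\mathcal R .
\]
The same bound holds for the tangential part $w_j^\top=w_j+\frac12|w_j|^2\omega_j$.

The form $\mathcal J$ is conformally invariant. On $\iota$-invariant tangent fields it is a multiple of the second variation of the energy at the identity of $S^2$. This second variation is coercive in $H^1$ modulo conformal Killing fields. The only such fields with our dihedral symmetry are the multiples of $Z_j$. With the Poincar\'e inequality on $M$, we conclude that $\norm{w_j-cZ_j(Q)}_{H^1}^2\lesssim\mathcal R$ for some $c\in\R$.

By \eqref{defz}, the third component of $w_j$ has integral zero. That of $Z_j(Q)$ has integral $-\mathcal A_R'(s_j)$, and $\mathcal A_R'(s_j)\geq R^{-2}/C$. So $c^2\lesssim\mathcal R$ and $\norm{w_j}_{H^1}^2\lesssim\mathcal R$. Using \eqref{lin} once more to bound $\Delta w_j$, we arrive at $\norm w^2\lesssim(\de+\ep^4)^2+\mathcal R$. Since $\norm w\leq\ep$, this proves \eqref{st1}.

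Next write $E=\frac12\int|dq|_{G_0}^2+B(q,v)$. The first term equals
\[
40\pi+\frac12\sum_j\mathcal J(w_j)+\frac12\int|dx|^2,
\]
so its excess over $40\pi$ is non-negative and $\lesssim\norm w^2$. For the second term,
\[
|B(q,v)-B(Q,v)|\lesssim\ep^4\norm w\lesssim\ep^6,\qquad B(Q,v)=f+\tfrac12\norm{d(v-V)}_{L^2}^2 .
\]
With \eqref{vV}, this gives \eqref{st2}.

Finally, $|G-G_0|\lesssim\ep^2$ along $u$, so \eqref{Adot} gives $|\dot A_a+dE(u)[Z_a]|\lesssim\ep^2\de$. The variation of $\frac12\int|dq|^2_{G_0}$ in the direction $Z_x$ vanishes. In the direction $Z_j$ it is
\[
\int y_j^3|dy_j|^2=\int y_j^3\big(|dy_j|^2-2\operatorname{Jac}y_j\big),
\]
because the third coordinate has mean zero on $S^2$. The bracket is non-negative, with integral $\mathcal J(w_j)\lesssim\norm w^2$. Moreover
\[
\big|dB(q,v)[Z_a]-dB(Q,V)[Z_a]\big|\lesssim\ep^2\norm{v-V}+\ep^4\norm w .
\]
Since $V$ is a critical point of $B(Q,\cdot)$, the number $dB(Q,V)[Z_a]$ is the corresponding partial derivative of $f$. The total error is $\lesssim\ep^2\de+\ep^8$, which implies \eqref{st3}.
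\end{proof}

\section{Asymptotics in the slowly degenerating case}\label{sec:proofs}

\subsection{Absence of necks}

\begin{proof}[Proof of Theorem \ref{thm:necks}]
In this proof $\rho$ is the conformal factor of a collar, as in the appendix, and constants depend on $N$, $\gamma$, $\eta$ and the initial energy. We work at times $t\geq t_0$ at which the solution is smooth and $\ell$ is small. Let
\[
\Xi=\sum_\si(\ell_\si^{-1}-1),
\]
where the sum is over the simple closed geodesics $\si$ of length $\ell_\si<1$. The function $\Xi$ is locally Lipschitz in $t$, and $\Xi\asymp1/\ell$. On the collar of each such $\si$, set
\[
b(s)=\int_{\{s\}\times S^1}\big(|u_s|^2-|u_\theta|^2\big)\,d\theta .
\]
Let $b_\pm$ be the positive and negative parts of $b$, and let $I^\pm=\sum_\si\int b_\pm\rho^{-2}ds$.

We have $b'=2\int\rho^2\langle\tau_g(u),u_s\rangle\,d\theta$, so $\int\rho^{-1}|b'|\,ds\leq C\de$. Each $s$ lies in an interval of length $c/\rho(s)$ on which $\rho\leq C\rho(s)$. Together with \eqref{poincare}, this gives
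\begin{equation}\label{b}
\int|b|\,ds\leq C\de,\qquad|b|\leq C\rho\de .
\end{equation}
For $r>0$, split the collar into the sets where $\rho>1/r$ and $\rho\leq1/r$. The first has length at most $Cr$, and on the second $\int\rho^2ds\leq C/r$. By Cauchy--Schwarz, $\int\sqrt{b_+}\,ds\leq C\sqrt{r\de}+C\sqrt{I^+/r}$. Optimising in $r$ gives
\begin{equation}\label{length}
\int\sqrt{b_+}\,ds\leq C(\de I^+)^{1/4}.
\end{equation}

We next estimate $I^-$. Let $\mathcal B$ be the high energy set of Proposition \ref{prop:known}. The points within distance $2\log\Xi$ of $\mathcal B$ form a set of length at most $C\log\Xi$, and there we use \eqref{b}. Elsewhere we use $b_-\leq\vartheta$ and \eqref{angular}. This yields $I^-\leq C(\de\,\Xi\log\Xi+\de^2+1)$. By \eqref{dl}, it follows that for almost every $t$
\[
cI^+\leq\dot\Xi+C(\de\,\Xi\log\Xi+\de^2+1).
\]

Let $\varpi=(\Xi\log\Xi)^{-1}$. Then $\varpi\to0$, and $\int^\infty\varpi\,dt=\infty$ by \eqref{slow}. Multiply the last inequality by $\varpi^{3/2}$. The function $\varpi^{3/2}\dot\Xi$ has a bounded primitive, $\de^2$ is integrable, and $\varpi^{1/2}\de\leq r\varpi+\de^2/r$ for every $r>0$. Hence
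\[
\int_{t_0}^t\big(\varpi^{3/2}I^++\de^2\big)\,dt'=o\Big(\int_{t_0}^t\varpi\,dt'\Big)\qquad\text{as }t\to\infty .
\]
So there are times $t_n\to\infty$ at which $\varpi^{1/2}I^+\to0$ and $\de^2/\varpi\to0$. At these times $\de\to0$ and $\de I^+\to0$.

Pass to a subsequence to which \cite[Theorems 1.3 and 1.11]{HRT} apply. No energy is lost on the connecting cylinders. Hence there is $d_0$ such that, for large $n$, the interval $I_n=(s_n^{l-1}+d,s_n^l-d)$ has distance at least $d-d_0$ from $\mathcal B$. Since $\int|u_s|^2d\theta\leq b_++\vartheta$, the estimates \eqref{length} and \eqref{angular} give
\begin{align*}
\osc\big(u(t_n);\mathcal C_n^l(d)\big)&\leq C\int_{I_n}\big(\sqrt{b_+}+\sqrt\vartheta\big)\,ds+C\sup_{I_n}\sqrt\vartheta\\
&\leq C(\de I^+)^{1/4}+Ce^{-(d-d_0)/2}+C\de .
\end{align*}
This proves the first claim. Outside the connecting cylinders, the convergence to the bubble trees is uniform \cite[Theorem 1.5]{HRT}. The images therefore converge in Hausdorff distance, and their limit is connected because they are.
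\end{proof}

\subsection{A solution with a circle of limits}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be the metric \eqref{G}, and let $R_0$ be large. No constant below depends on $R_0$. Take $s_0=-R_0$, $s_4=R_0$ and $\bar x=0$, and choose $s_1,s_2,s_3$ so that $\Lambda=0$. We start the flow from the map $(Q_z,V_z)$ and the hyperbolic metric of $M_{R_0}$.

The equations \eqref{flow} do not depend on the orientation of $M$. By uniqueness, the lift of the solution to $\tilde N$ therefore stays symmetric for as long as it is smooth. Let $[0,t_*)$ be the maximal interval on which it is smooth and satisfies
\begin{equation}\label{boot}
R\geq\tfrac12R_0,\qquad z\text{ is admissible},\qquad\norm w\leq\ep,\qquad\de\leq\ep^2,\qquad F\leq4f_0 .
\end{equation}

By Lemma \ref{lem:Y}(iii) and \eqref{flow},
\begin{equation}\label{Req}
\langle\pt u,du(\mathcal Y)\rangle_{L^2}=-\eta^{-2}\langle\pt g,k\rangle_{L^2}.
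\end{equation}
Since $\pt g=\dot Rk$, it follows that whenever $\norm w+\norm v\leq1$ we have
\begin{equation}\label{Rdot}
\de\lesssim\norm{\pt u}_{L^2},\qquad|\dot R|+\norm{\pt g}_{L^\infty}\lesssim\de .
\end{equation}
At $t=0$ we have $w=0$ and $F=f_0$, and \eqref{EL} gives $\norm{\pt u}_{L^2}\lesssim\ep^4$. So \eqref{boot} holds strictly at $t=0$, and $t_*>0$. In Steps 1 to 5 we improve every condition in \eqref{boot} on $[0,t_*)$.

\medskip\noindent
\emph{Step 1: consequences of the energy bound.}
By \eqref{st2} and Lemma \ref{lem:df}(i), we have $F\geq f_0/2$ and $f\leq5f_0$. With Lemma \ref{lem:f} and \eqref{st1}, this gives
\begin{equation}\label{step1}
|\Lambda|^2\lesssim\ep,\qquad\norm w+\norm v\lesssim\ep^2,\qquad L:=\log(1/F)=\mm(\bar x)R+O(\log R).
\end{equation}
The function $L$ is non-decreasing, and $20K+2\leq\mm\leq20K+4$. Hence $R\geq\frac34R_0$.

\medskip\noindent
\emph{Step 2: the balance of forces.}
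By Lemma \ref{lem:metric}(iv) and \eqref{step1}, we have $\norm{Z_i(u)}_{L^2}\leq C/R$ for $i=1,2,3$. Thus $|\dot A_i|\leq C\de/R$.

The $j$-th component of $dQ_z(\mathcal Y)$ differs from $-\Upsilon(\si_j)Z_j(Q_z)$ by a field of length $|Y-\Upsilon(\si_j)|\sech(s-s_j)$. By Lemma \ref{lem:Y}(i), this field has $L^2$ norm $O(R^{-3})$ for $j=0,4$. For $j=1,2,3$ its norm is $o(1/R)$, because $Y-\Upsilon(\si_j)=o(1)$ and $\rho\leq C/R$ on $|s-s_j|\leq\sqrt R$. By Lemma \ref{lem:Y}(iii) and \eqref{step1}, it follows that
\[
\Big\Vert du(\mathcal Y)+\sum_j\Upsilon(\si_j)Z_j(u)\Big\Vert_{L^2}=o(1/R).
\]
The right side of \eqref{Req} is $O(R^{-3/2}\de)$, and $|G-G_0|\lesssim\ep^2$ along $u$. Therefore
\begin{equation}\label{balance}
\sum_{j=0}^4\Upsilon(\si_j)\dot A_j=o(\de/R).
\end{equation}

Since $\Upsilon(\pm1)=\pm1$, this bounds $|\dot A_4-\dot A_0|$ by $C\de/R$. Lemma \ref{lem:df}(ii) and \eqref{st3} bound $|\dot A_4+\dot A_0|$ by $C\de/R+C\ep f_0$. By \eqref{st3}, each $|\partial_{s_j}f|$ satisfies the latter bound too. Lemma \ref{lem:df}(iii) allows us to absorb the term $\ep f_0$, and we obtain
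\begin{equation}\label{forces}
|\nu|+f_0+\sum_j|\dot A_j|\leq C\de/R .
\end{equation}
In particular $\de\geq cLF$. As $\dot L=\de^2/F$ by \eqref{energy}, this implies
\begin{equation}\label{clock}
\de\leq C\dot L/L .
\end{equation}

\medskip\noindent
\emph{Step 3: the outer spheres stay on the thick part.}
By \eqref{forces} and \eqref{clock},
\begin{equation}\label{outer}
\int_0^{t_*}\big(|\dot A_0|+|\dot A_4|\big)\,dt\leq C\int_0^{t_*}\frac{\dot L}{L^2}\,dt\leq\frac C{R_0}.
\end{equation}
Lemma \ref{lem:metric}(iv) and \eqref{defz} now give $|s_0+R|\leq\frac12$ and $|s_4-R|\leq\frac12$, provided $R_0$ is large.

\medskip\noindent
\emph{Step 4: the energy stays comparable to $f_0$.}
Lemma \ref{lem:Y}(ii) gives
\[
\dot A_j=\int_M\sech^2(s-s_j)\big(\dot s_j-\dot R\Rea Y\big)\,dv_g .
\]
Hence $|\dot s_j|\lesssim\de$, and $|\frac d{dt}\log f_0|\lesssim\de$ by Lemma \ref{lem:df}(ii). At any time when $F\geq3f_0$, Lemma \ref{lem:f}, \eqref{st2} and \eqref{forces} give
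\[
f_0\lesssim\ep^4|\Lambda|^2+\de^2\leq C\ep^{-4}\de^2 .
\]
At such a time $\ep^{9/2}\lesssim\de$, and so $\ep^{-1/2}\de\lesssim\de^2/F=\dot L$. Thus $F/f_0$ is strictly decreasing there. Since $F=f_0$ initially, we conclude that $F\leq3f_0$ on $[0,t_*)$.

\medskip\noindent
\emph{Step 5: the speed stays small.}
Write $\tau=\pt u$. Since $\pt g$ is trace-free and divergence-free,
\[
\nabla_t\tau=\Delta\tau+\operatorname{tr}R^N(\tau,du)du-\langle\pt g,\nabla du\rangle .
\]
Multiply by $\tau$ and integrate by parts, also in the last term. Using \eqref{Rdot} and $\norm\tau_{L^4}^2\lesssim\norm\tau_{L^2}\norm\tau_{H^1}$, we obtain
\[
\frac d{dt}\norm\tau_{L^2}^2\leq-\norm{\nabla\tau}_{L^2}^2+C\norm{du}_{L^4}^2\norm\tau_{L^4}^2+C\norm{\pt g}_{L^\infty}^2\lesssim\de^2 .
\]
By \eqref{Rdot} and \eqref{boot}, we have $|\dot R|\leq e^{-R}$. So $e^R$ and $\ep$ change by bounded factors over time intervals of length one. The integral of $\de^2$ over such an interval is at most the value of $F$ at its start, and hence $\lesssim\ep^5$.

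Every $t<t_*$ therefore admits a time $t'\in[\max(t-1,0),t]$ with $\norm{\tau(t')}_{L^2}^2\lesssim\ep^5$; for $t\leq1$ we take $t'=0$. Integrating from $t'$ to $t$ and using \eqref{Rdot}, we get $\de\lesssim\ep^{5/2}$.

\medskip\noindent
\emph{Step 6: global existence and the rate of degeneration.}
If $t_*$ were finite, then $R$ and $\norm{du}_{L^4}$ would be bounded on $[0,t_*)$. The domain could not degenerate and energy could not concentrate, so the solution would continue smoothly by \cite{Ru1}. By Steps 1 to 5, \eqref{boot} would persist beyond $t_*$. Hence $t_*=\infty$.

From $|\dot R|\leq e^{-R}$ we get $R\leq\log(t+e^{R_0})$. From $\frac d{dt}F^{-1}=\de^2/F^2\geq cL^2$ we get first $F\leq C/t$, and then $F\leq C/(t\log^2t)$. Thus $R\asymp L\asymp\log t$ for large $t$. Part 1 of the theorem follows from Lemma \ref{lem:metric}(iii) and \eqref{boot}.

\medskip\noindent
\emph{Step 7: the winding.}
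Lemma \ref{lem:df}(iii) and \eqref{forces} give $\mathcal Xf=o(\de)$. By \eqref{st3}, this means that
\[
\dot A_x+R\sum_{j=0}^4\Big(\si_j'-\si_j\frac{\mm'}\mm\Big)\dot A_j=o(\de).
\]
Add $R\,\mm'/\mm$ times \eqref{balance}. The terms with $j=0$ and $j=4$ cancel, and we are left with
\begin{equation}\label{turn}
4\pi(\gamma-1)\frac{d\bar x}{dt}+\frac{2R}\pi\sum_{i=1}^3\Big(\alpha_i'+\sin\alpha_i\cos\alpha_i\,\frac{\mm'}\mm\Big)\dot A_i=o(\de).
\end{equation}

Set $\lambda=\log L=\log\log t+O(1)$. Lemma \ref{lem:metric}(iv) gives $RA_i=4\pi^2\tan\alpha_i(\bar x)+o(1)$. By \eqref{step1}, we can therefore write
\[
\log A_i=a_i(\bar x)-\lambda+r_i,\qquad r_i(t)\to0 .
\]
By \eqref{Adot}, \eqref{forces} and \eqref{clock}, the quantities $\de$, $|\frac d{dt}\bar x|$ and $|\frac d{dt}\log A_i|$ are all at most $C\dot\lambda$. After division by $8\pi$, equation \eqref{turn} thus becomes
\[
\frac{\gamma-1}2\frac{d\bar x}{dt}+\sum_ic_i(\bar x)\frac d{dt}\big(a_i(\bar x)-\lambda+r_i\big)=o(\dot\lambda).
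\]

Let $\Pi$ be a primitive of the positive periodic function
\[
\frac{\gamma-1}2+\sum_ic_ia_i'=\frac{\gamma-1}2+\sum_i(a_i')^2\sin^2\alpha_i .
\]
We have $r_i\frac d{dt}c_i(\bar x)=o(\dot\lambda)$, so Lemma \ref{lem:loop} gives
\[
\frac d{dt}\Big(\Pi(\bar x)+\sum_ic_i(\bar x)r_i\Big)=(c_*+o(1))\dot\lambda .
\]
Hence $\Pi(\bar x)/\lambda\to c_*>0$. Since $\Pi$ grows linearly, $\bar x(t)/\log\log t$ tends to a positive number.

\medskip\noindent
\emph{Step 8: the limits.}
By \eqref{step1}, $u-(Q_z,0)$ tends to zero in $H^2$ and in $L^\infty$. Also $s_{j+1}-s_j\to\infty$ for $0\leq j\leq3$. This proves part 2.

By \eqref{outer}, $A_0$ and $A_4$ converge. By Lemma \ref{lem:metric}(iv), $s_0+R$ and $s_4-R$ then converge as well. Given $x$, choose $t_n\to\infty$ with $\bar x(t_n)=x+2\pi n$. The surfaces $(M,g(t_n))$ converge to two copies of $\Sigma_*$. On the first copy, the maps $u(t_n)$ converge in $H^2_{loc}$ to
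\[
\big(\omega(\xi-d),-e_3,-e_3,-e_3,-e_3,x,0\big),\qquad d=\lim_{t\to\infty}(s_0+R).
\]
This is a branched double cover of the first sphere of $\mathcal S_x$. In the same way, the limit on the second copy is a branched double cover of the last sphere. This proves part 3.
\end{proof}

\begin{rmk}
Our solution has infinite length, because $|\frac d{dt}\bar x|\leq C\de$. So no \L ojasiewicz inequality $F^{1-a}\leq C\de$ with $a>0$ holds along it. The power of the logarithm in the energy bound of Theorem \ref{thm:main} cannot be increased: if $F\leq Ct^{-1}(\log t)^{-a}$ with $a>2$, then Cauchy--Schwarz on dyadic intervals gives $\int^\infty\de\,dt<\infty$.
\end{rmk}

\appendix
\section{Estimates on hyperbolic collars}

We list the known results used in the proof of Theorem \ref{thm:necks}. A closed hyperbolic surface of genus $\gamma$ has at most $3\gamma-3$ simple closed geodesics $\si$ of length $\ell_\si<1$. By the collar lemma (see the appendix of \cite{RTZ}), they have disjoint neighbourhoods $(-X,X)\times S^1$ on which $g=\rho^2(ds^2+d\theta^2)$, where
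\[
\rho=\frac{\ell_\si}{2\pi\cos(\ell_\si s/2\pi)},\qquad X=\frac{2\pi}{\ell_\si}\Big(\frac\pi2-\arctan\sinh\frac{\ell_\si}2\Big).
\]
In particular $\rho\asymp(1+X-|s|)^{-1}$, with universal constants.

\begin{prop}\label{prop:known}
Let $(u,g)$ be a smooth solution of \eqref{flow} with energy at most $E_0$. The following estimates hold with $C=C(N,\gamma,\eta,E_0)$.
\begin{enumerate}
\item[(i)] The Hopf differential satisfies
\begin{equation}\label{poincare}
\norm{\Phi(u,g)}_{L^1}\leq C\de .
\end{equation}
\item[(ii)] On each of the collars above,
\begin{equation}\label{dl}
\Big|\frac d{dt}\frac1{\ell_\si}-\frac{\eta^2}{16\pi^3}\int\big(|u_s|^2-|u_\theta|^2\big)\rho^{-2}\,ds\,d\theta\Big|\leq C .
\end{equation}
\item[(iii)] There is $\ep_0=\ep_0(N)>0$ with the following property. Let $\mathcal B$ be the set of $s$ for which $|s|\geq X-1$ or $E(u;[s-1,s+1]\times S^1)\geq\ep_0$. It is covered by at most $C$ unit intervals, and for $s\notin\mathcal B$
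\begin{equation}\label{angular}
\vartheta(s):=\int_{\{s\}\times S^1}|u_\theta|^2d\theta\leq Ce^{-\dist(s,\mathcal B)}+\vartheta_1(s),
\end{equation}
where $\vartheta_1\geq0$ and $\sup\vartheta_1+\int\vartheta_1\rho^{-2}ds\leq C\de^2$.
\end{enumerate}
\end{prop}

Part (i) follows from the uniform Poincar\'e estimate $\norm{\Phi-P_g\Phi}_{L^1}\leq C(\gamma)\norm{\bar\partial\Phi}_{L^1}$ of \cite{RT2}, since $|\bar\partial\Phi|\leq C|\tau_g(u)||du|$. Part (ii) is \cite[Lemma 2.3]{RT3}, divided by $\ell_\si$. Part (iii) is \cite[Lemma 2.1]{Ru2} (see also \cite[Lemma 2.1]{HRT}), with
\[
\vartheta_1(s)=C\int e^{-|s-s'|}\rho^4|\tau_g(u)|^2\,ds'\,d\theta .
\]
The stated bounds on $\vartheta_1$ hold because $\rho\leq C$ and $\int e^{-|s-s'|}\rho(s)^{-2}ds\leq C\rho(s')^{-2}$.

\end{document}
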